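# On the Two-Way Capacities of Non-Coherent Bosonic Fading Channels

Claude

*Autonomous unpublished manuscript*

**Abstract**

If the random gain $H$ of a pure-loss optical channel is revealed to the terminals, then secret key and entanglement can be generated at any rate below $\mathsf E[-\log(1-|H|^2)]$. We determine when this remains true for memoryless fading that is not revealed: it does if, and only if, the lower MMSE dimension of $H$ is zero. It therefore fails, at any input energy, whenever the transmissivity has a density. For such laws we also show that at high loss the capacities are, to first order, at most $|\mathsf E[H]|^2$. This can be an arbitrarily small fraction of the capacity with revealed gains.

## 1 Introduction

We study a single-mode optical link whose complex gain changes randomly from one use to the next. The terminals, Alice and Bob, know the distribution of the gain but are not told its values. They wish to generate a secret key or shared entanglement. To this end they may use inputs of any energy, arbitrary local quantum operations, and unlimited two-way public discussion.

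For a fixed transmissivity $\eta$ both tasks have capacity $-\log(1-\eta)$ [1], [2], and the strong converse holds [3]. If $\eta$ is random and is revealed, the capacities equal the average of this quantity. This averaged Pirandola–Laurenza–Ottaviani–Banchi bound is the usual benchmark for free-space links [1], [4]. If $\eta$ is not revealed, the average is only an upper bound.

There is a natural way to try to attain it. Alice superimposes a strong pilot on her quantum signal. Bob taps off a little light, estimates the gain, and subtracts the pilot. A stronger pilot gives him a better estimate, but it also magnifies the effect of the estimation error. Whether the residual noise can be made small thus depends on the fine structure of the fading law, as measured by the lower minimum mean-square error (MMSE) dimension $d$ of Wu and Verdú [5].

We prove that when this scheme fails, so does every other protocol:

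$$\text{the averaged bound is achievable}\iff d=0. \tag{1}$$

The closest earlier works are [6] and [7]. Catalano, Fanizza, Mele, De Palma, and Giovannetti [6] study the channel with unrevealed transmissivity and show that Gaussian inputs can be suboptimal for it. Pirandola and Spedalieri [7] give exact finite-energy capacities when the transmissivities are publicly recorded, and bounds when they are not. They leave the strong-converse threshold for continuous fading laws unresolved, and propose approaching it by identifying increasingly close attenuation values. Our direct part also rests on identifying the gain, and we claim no novelty for it when the law has finitely many atoms. Our converse shows that for a law with a density the threshold lies strictly below the averaged bound.

The squared mean gain in our high-loss bound is familiar as the effective transmissivity of Gaussian protocols [8]. Here it limits all protocols.

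Section 2 gives the model and the results. Section 3 proves (1), Section 4 proves the high-loss bound, and Section 5 concludes. Fading with memory is treated in Appendix A.

## 2 Channel Model and Main Results

Logarithms are natural. For a mode with creation operator $\hat a^\dagger$ we write $|j\rangle$ for the number states, $D(\alpha)$ for the displacement operators, and $|\alpha\rangle=D(\alpha)|0\rangle$ for the coherent states. We let $d\alpha$ denote area measure on $\mathbb C$ divided by $\pi$, so that $\int|\alpha\rangle\langle\alpha|\,d\alpha$ is the identity.

The pure-loss channel $\mathcal L_h$ of gain $h\in\mathbb C$, $|h|\le1$, applies the isometry

$$|\alpha\rangle\mapsto|h\alpha\rangle\otimes\big|\sqrt{1-|h|^2}\,\alpha\big\rangle \tag{2}$$

and discards the second mode. Its transmissivity is $\eta=|h|^2$. At time $k$ our channel acts as $\mathcal L_{H_k}$. Except in Theorem 5, the gains $\{H_k\}$ are independent and identically distributed (IID) copies of a random variable $H$ of law $P$. Each use is then the channel

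$$\mathcal N=\mathsf E[\mathcal L_H].$$

We assume throughout that

$$C_{\rm CSI}=\mathsf E\big[-\log(1-|H|^2)\big]<\infty. \tag{3}$$

In particular, $|H|<1$ almost surely.

An $(n,M)$ protocol starts from a separable state and interleaves $n$ channel uses with local operations and classical communication. Its fidelity is the squared fidelity between its final state, averaged over the gains, and a target state. For entanglement generation the target is a maximally entangled state of Schmidt rank $M$. For key generation it is a private state with $M$ key values [9], [3]. As usual, this grants the eavesdropper a purification of the channel.

We denote by $C_{\rm ent}$ and $C_{\rm key}$ the suprema of the rates $R$ for which the respective fidelity can tend to one with $M\ge e^{nR}$. We denote by $C_{\rm sc}$ the infimum of the rates for which the fidelity of every such sequence of key protocols tends to zero. Maximally entangled states are private states, so

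$$C_{\rm ent}\le C_{\rm key}\le C_{\rm sc}.$$

No energy constraint is imposed. Our upper bounds therefore hold under any such constraint.

The results involve two properties of the fading law.

**Definition 1.** *Let $Z$ be a unit-variance circularly symmetric complex Gaussian that is independent of $H$, and let*

$$\Delta(r)=\inf_f\ \mathsf E\big[|rH-f(rH+Z)|^2\big],\qquad r>0.$$

*The lower MMSE dimension of $H$ is $d=\liminf_{r\to\infty}\Delta(r)$.*

For real $H$ this is half the quantity in [5]. Only its vanishing will matter.

**Definition 2.** *A law is diffuse if it has a density with respect to a compactly supported measure $\mu$ for which there are $s>0$ and $C\ge1$ such that*

$$C^{-1}\ell^s\le\mu\{y:|y-x|\le\ell\}\le C\ell^s,\qquad x\in\operatorname{supp}\mu,\quad 0<\ell\le1.$$

Laws with a density on a segment (random loss), on a circle (random phase), or on the disc are diffuse. So is the Cantor distribution.

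**Theorem 3.** *Let the fading be IID and satisfy (3). If $d=0$, then*

$$C_{\rm ent}=C_{\rm key}=C_{\rm sc}=C_{\rm CSI}. \tag{4}$$

*If $d>0$, then*

$$C_{\rm sc}<C_{\rm CSI}. \tag{5}$$

*The first case includes all discrete laws and some laws without atoms. The second includes every mixture that gives positive weight to a diffuse law.*

The gap can be large.

**Theorem 4.** *Let the fading be IID with $H=\sqrt\epsilon\,G$, where $|G|\le1$ and the law of $G$ is fixed and diffuse. Then*

$$\limsup_{\epsilon\downarrow0}\frac{C_{\rm sc}}{\epsilon}\le\big|\mathsf E[G]\big|^2. \tag{6}$$

By contrast, $C_{\rm CSI}/\epsilon\to\mathsf E[|G|^2]$. For example, the standard pointing-error model [10] has $H=\sqrt{\epsilon U^\gamma}$, where $U$ is uniform on $[0,1]$ and $\gamma$ grows with the jitter. Here (6) bounds the limiting ratio $C_{\rm key}/C_{\rm CSI}$ by $4(1+\gamma)/(2+\gamma)^2$, which tends to zero as $\gamma\to\infty$.

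A gap also persists under correlated fading.

**Theorem 5.** *Let $\{H_k\}$ be stationary and ergodic, with a diffuse marginal satisfying (3). If $I\big(H_0;\{H_k\}_{k\ne0}\big)<\infty$, then $C_{\rm key}<C_{\rm CSI}$.*

The information condition holds, for instance, when $H_k$ is a function of the time-$k$ value of a Gauss–Markov process, however close to one its correlation coefficient may be.

## 3 Proof of Theorem 3

We first establish two estimates on $\Delta$, which also prove the theorem's assertions about particular laws. The converse and the direct part follow in separate subsections.

The first estimate says that a law made of tight, well-separated clusters is easy to estimate.

**Lemma 6.** *Let $a,b>0$, and suppose that no two points of $\mathcal S\subset\mathbb C$ are at a distance in $(a,2b]$. If $\Pr[\alpha H\notin\mathcal S]\le p$ for some complex $\alpha\neq0$, then*

$$\Delta(|\alpha|)\le a^2+4(1+b^2)e^{-b^2}+(1+b)^2p. \tag{7}$$

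*Proof.* By circular symmetry we may estimate $\alpha H$ from $Y=\alpha H+Z$. Fix a sequence that is dense in $\mathcal S$. Let the estimate be its first element at distance less than $b$ from $Y$, or $Y$ itself if there is none.

The error never exceeds $|Z|+b$. If $\alpha H\in\mathcal S$ and $|Z|<b$, then the estimate is a point of $\mathcal S$ within $2b$ of $\alpha H$, so the error is at most $a$. Now use $\mathsf E[|Z|^2;|Z|\ge b]=(1+b^2)e^{-b^2}$ and $\mathsf E[(|Z|+b)^2]\le(1+b)^2$. □

For a discrete law, take $\mathcal S$ to be $r$ times a large finite set of atoms and let $r\to\infty$. This gives $d=0$.

For an example without atoms, let $H=\sum_{j\ge1}X_j2^{-j^2}$ with IID fair bits $X_j$. At $r=2^{j^2+j}$ the lemma applies with $a=2^{-j}$, $b=2^{j-2}$, and $p=0$. Again $d=0$.

The second estimate says that a diffuse law is not clustered at any scale.

**Lemma 7.** *Let $P$ be diffuse and let $p>0$. There is a $\kappa\in(0,1]$ such that, for every $\ell\in(0,1]$, some pair $(H,H')$ with both marginals equal to $P$ satisfies*

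$$\Pr\big[\kappa\ell\le|H-H'|\le\ell\big]\ge1-p. \tag{8}$$

*The constant $\kappa$ depends only on $\mu$, on $p$, and on a number $\Lambda$ for which $P\{dP/d\mu>\Lambda\}\le p/3$. Moreover, the constant for $p=1/2$ satisfies*

$$\Delta(r)\ge\kappa^2/64,\qquad r\ge1/2. \tag{9}$$

*Proof.* Partition the plane into squares of diameter $\ell$. Given $H$, draw $H'$ from $P$ conditioned on the square containing $H$. Then $H'$ has law $P$ and $|H-H'|\le\ell$.

By the lower bound in Definition 2, at most $C'\ell^{-s}$ squares meet the support of $\mu$, where $C'$ depends only on $\mu$. The squares of probability below $p\ell^s/(3C')$ therefore have total probability at most $p/3$. If $H$ lies in any other square, then

$$\Pr\Big[|H'-H|<\kappa\ell,\ \tfrac{dP}{d\mu}(H')\le\Lambda\ \Big|\ H\Big]\le\frac{3C'C\Lambda\kappa^s}{p}.$$

This is at most $p/3$ for small $\kappa$, and (8) follows.

For (9), fix an estimator $f$ and put $e(x)=\mathsf E[|x-f(x+Z)|^2]$. If $|x-x'|\le1/2$, the minimum of the densities of $x+Z$ and $x'+Z$ integrates to at least $1/2$. Hence $e(x)+e(x')\ge|x-x'|^2/4$. Applying this to $(rH,rH')$, with $\ell=1/(2r)$ and $p=1/2$, gives $2\mathsf E[e(rH)]\ge\kappa^2/32$. □

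If $P\ge cP_1$, then every estimator's mean-square error under $P$ is at least $c$ times its error under $P_1$. Thus (9) gives $d>0$ for every law with a diffuse component.

### 3.1 The Converse

For a bounded positive operator $W$ on a bipartite system, let $\|W\|_{\rm sep}$ be the supremum of its expectation over unit product vectors, or equivalently over separable states. For a completely positive single-mode map $\mathcal M$, let

$$\lambda(\mathcal M)=\sup\ \operatorname{tr}\big[W(\mathrm{id}\otimes\mathcal M)(|\psi\rangle\langle\psi|)\big]. \tag{10}$$

The supremum is over reference systems $A$, unit vectors $\psi$ on $A$ and the input mode, and bounded $W\ge0$ on $A$ and the output mode with $\|W\|_{\rm sep}\le1$.

Every private state with $M$ key values has a *privacy test* [9], [3]. This is a projector $\Pi$ with $\|\Pi\|_{\rm sep}\le1/M$ such that the fidelity of any state $\rho$ with the private state is at most $\operatorname{tr}[\Pi\rho]$.

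The next lemma is a Heisenberg-picture form of the max-relative entropy bound of Christandl and Müller-Hermes [11]. We need it for maps that do not preserve trace.

**Lemma 8.** *If the channel uses of an $(n,M)$ protocol are replaced by $\mathcal M_1,\dots,\mathcal M_n$, then the resulting unnormalized final state $\rho$ satisfies*

$$\operatorname{tr}[\Pi\rho]\le\frac1M\prod_{k=1}^n\lambda(\mathcal M_k).$$

*Proof.* Pull $\Pi$ back through the protocol. Local operations and classical communication preserve separability, so their adjoints do not increase $\|\cdot\|_{\rm sep}$.

Let $W$ be the operator obtained just after the $k$-th use. Just before that use, a unit product vector has the form $\psi\otimes\phi$, where $\psi$ describes Alice's memory and the input mode and $\phi$ describes Bob's memory. The operator $\langle\phi|W|\phi\rangle$ acts on Alice's memory and the output mode, and its $\|\cdot\|_{\rm sep}$ is at most $\|W\|_{\rm sep}$. By (10), pulling $W$ back through $\mathcal M_k$ multiplies $\|\cdot\|_{\rm sep}$ by at most $\lambda(\mathcal M_k)$. The claim follows because the initial state is separable. □

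We now analyze a single use. Fix $\psi$ and $W$ as in (10), and define

$$\psi_\alpha=(1\otimes\langle\alpha|)\psi,\qquad Q(\alpha)=\|\psi_\alpha\|^2.$$

Then $Q\le1$ and $\int Q\,d\alpha=1$. For $j\ge0$ let

$$q_j(\alpha,\beta)=\big\|W^{1/2}\big(\psi_\alpha\otimes D(\beta)|j\rangle\big)\big\|^2,\qquad B_j(h)=\int q_j(\alpha,h\alpha)\,d\alpha.$$

Since $\|W\|_{\rm sep}\le1$,

$$q_j(\alpha,\beta)\le Q(\alpha),\qquad B_j(h)\le1. \tag{11}$$

The following identity relates these quantities to

$$V(h)=\operatorname{tr}\big[W(\mathrm{id}\otimes\mathcal L_h)(|\psi\rangle\langle\psi|)\big].$$

**Lemma 9.** *Let $\eta=|h|^2\in(0,1)$ and $c=(1-\eta)/\eta$. There are numbers $m_k=m_k(h)\ge0$ such that*

$$m_0=(1-\eta)V(h),\qquad B_j(h)=c^j\sum_{k\ge j}\binom kj m_k,\quad j\ge0. \tag{12}$$

*Proof.* Put $\sigma=1-\eta$ and $d\gamma=e^{-\sigma|\alpha|^2}d\alpha$. Let $\partial$ and $\bar\partial$ be the Wirtinger derivatives with respect to $\alpha$ and $\bar\alpha$. Consider the vector-valued function

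$$F(\alpha)=e^{\sigma|\alpha|^2/2}\,W^{1/2}\big(\psi_\alpha\otimes|h\alpha\rangle\big)=W^{1/2}\Big(e^{|\alpha|^2/2}\psi_\alpha\otimes e^{h\alpha(\hat a^\dagger-\bar h\bar\alpha)}|0\rangle\Big).$$

The factor $e^{|\alpha|^2/2}\psi_\alpha$ is an entire function of $\bar\alpha$, and $(\hat a^\dagger-\bar\beta)^j|\beta\rangle=\sqrt{j!}\,D(\beta)|j\rangle$. Hence

$$\partial^jF(\alpha)=h^j\sqrt{j!}\;e^{\sigma|\alpha|^2/2}\,W^{1/2}\big(\psi_\alpha\otimes D(h\alpha)|j\rangle\big), \tag{13}$$

and so

$$\int\|\partial^jF\|^2\,d\gamma=\eta^j\,j!\,B_j(h). \tag{14}$$

In $L^2(\gamma)$ the formal adjoint of $\partial$ is $\partial^*=\sigma\alpha-\bar\partial$, and $[\partial,\partial^*]=\sigma$. The complex Hermite polynomials [12]

$$e_{0,l}=\frac{\sigma^{(l+1)/2}\,\bar\alpha^l}{\sqrt{l!}},\qquad e_{k,l}=\frac{(\partial^*)^ke_{0,l}}{\sqrt{\sigma^kk!}},\qquad k,l\ge0,$$

form an orthonormal basis. Define

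$$m_k=\sum_{l\ge0}\Big\|\int F\,\overline{e_{k,l}}\,d\gamma\Big\|^2.$$

By (11) and (13), each $\partial^jF$ is $O(e^{\sigma|\alpha|^2/2})$. Integration by parts therefore produces no boundary terms, and

$$\int\partial^jF\;\overline{e_{k,l}}\,d\gamma=\sqrt{\sigma^j\frac{(k+j)!}{k!}}\int F\,\overline{e_{k+j,l}}\,d\gamma.$$

By Parseval's identity the left side of (14) equals $\sigma^jj!\sum_k\binom kjm_k$. This proves the second part of (12).

By (2), $\mathcal L_h$ has Kraus operators $K_l$ with

$$K_l|\alpha\rangle=e^{-\sigma|\alpha|^2/2}\,\frac{\sigma^{l/2}\alpha^l}{\sqrt{l!}}\,|h\alpha\rangle.$$

Applying $W^{1/2}(1\otimes K_l)$ to the weakly convergent integral $\psi=\int\psi_\alpha\otimes|\alpha\rangle\,d\alpha$ gives

$$W^{1/2}(1\otimes K_l)\psi=\sigma^{-1/2}\int F\,\overline{e_{0,l}}\,d\gamma.$$

Summing the squared norms over $l$ yields $V(h)=m_0/\sigma$. □

For $h=0$ the output is the vacuum, so $V(0)=B_0(0)$, and we set $m_0(0)=V(0)$. In all cases $m_0\le B_0\le1$, that is,

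$$\lambda\big((1-|h|^2)\mathcal L_h\big)\le1. \tag{15}$$

We next show that averaging over $h$ makes (15) strict. The reason is that near-equality forces $q_0(\alpha,\cdot)$ to have a peak of Gaussian shape and maximal height at $h\alpha$. Two such peaks cannot lie at a moderate distance from each other.

**Lemma 10.** *Suppose that $|H|<1$ almost surely and that $\Delta(r)\ge\Delta_*>0$ for all $r\ge1/2$. Then there is a $\delta_0\in(0,1)$ such that*

$$\lambda\Big(\mathsf E\big[(1-|H|^2)\mathcal L_H\big]\Big)\le1-\delta_0. \tag{16}$$

*The same $\delta_0$ works for any family of laws that share $\Delta_*$ and for which $\Pr[0<|H|^2<\eta_0]\to0$ uniformly as $\eta_0\downarrow0$.*

*Proof.* Choose $a$, $b$, and then $\eta_0\in(0,1)$ so that each of

$$a^2,\qquad4(1+b^2)e^{-b^2},\qquad(1+b)^2\Pr\big[0<|H|^2<\eta_0\big]$$

is at most $\Delta_*/4$. Put $\nu=\eta_0/4$, and choose $\theta\in(0,1)$ so small that

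$$e^{-a^2/2}+e^{2b^2/\nu}\sqrt\theta<\sqrt{1-\theta}. \tag{17}$$

Fix $\psi$ and $W$, and let $\delta=1-\mathsf E[m_0(H)]\in[0,1]$. We must bound $\delta$ from below.

For $|h|^2\ge\eta_0$ define

$$T_h(\alpha)=\sum_{j\ge1}\nu^jq_j(\alpha,h\alpha).$$

Let $x=1+\nu c$. Then $x^2=1+\nu'c$, where $\nu'=2\nu+\nu^2c\le9/16$. By (11), (12), and the binomial theorem,

$$\sum_km_kx^{2k}=\sum_j(\nu')^jB_j\le4.$$

Also $\sum_{k\ge1}m_k=B_0-m_0\le1-m_0$. The Cauchy–Schwarz inequality now gives

$$\int T_h\,d\alpha=\sum_{k\ge1}m_k(x^k-1)\le2\sqrt{1-m_0(h)}. \tag{18}$$

In addition, for every $h$,

$$\int\big(Q(\alpha)-q_0(\alpha,h\alpha)\big)\,d\alpha=1-B_0(h)\le1-m_0(h). \tag{19}$$

Up to a phase, $|h\alpha+w\rangle$ equals $e^{-|w|^2/2}\sum_jw^jD(h\alpha)|j\rangle/\sqrt{j!}$. Separating the term $j=0$ and applying Cauchy–Schwarz to the others, we obtain

$$\sqrt{q_0(\alpha,h\alpha+w)}\le e^{-|w|^2/2}\sqrt{Q(\alpha)}+e^{|w|^2/(2\nu)}\sqrt{T_h(\alpha)}. \tag{20}$$

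For $\alpha$ with $Q(\alpha)>0$, let $\mathcal S_\alpha$ consist of the gains $h$ that satisfy both of the following:

- $q_0(\alpha,h\alpha)\ge(1-\theta)Q(\alpha)$;
- either $h=0$, or $|h|^2\ge\eta_0$ and $T_h(\alpha)\le\theta Q(\alpha)$.

Take distinct $h,h'\in\mathcal S_\alpha$, labeled so that $h\ne0$. With $w=(h'-h)\alpha$, inequality (20) gives

$$\sqrt{1-\theta}\le e^{-|w|^2/2}+e^{|w|^2/(2\nu)}\sqrt\theta.$$

By (17), $|w|\notin(a,2b]$. The set $\alpha\mathcal S_\alpha$ thus satisfies the separation hypothesis of Lemma 6.

Now draw $\alpha$ from the probability measure $Q\,d\alpha$, independently of $H$. By (19) and Markov's inequality, the first condition above fails with probability at most $\delta/\theta$. By (18) and the inequalities of Markov and Jensen, the event that $|H|^2\ge\eta_0$ and $T_H(\alpha)>\theta Q(\alpha)$ has probability at most $2\sqrt\delta/\theta$. These two probabilities sum to at most $3\sqrt\delta/\theta$.

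Since $Q\le1$, we have $\Pr[|\alpha|\ge1/2]\ge3/4$. There is therefore a fixed $\alpha$ with $|\alpha|\ge1/2$ and $Q(\alpha)>0$ for which

$$\Pr[H\notin\mathcal S_\alpha]\le\Pr\big[0<|H|^2<\eta_0\big]+4\sqrt\delta/\theta.$$

Lemma 6 yields

$$\Delta_*\le\Delta(|\alpha|)\le\tfrac34\Delta_*+4(1+b)^2\sqrt\delta/\theta.$$

Hence (16) holds with $\delta_0=\big(\theta\Delta_*/(16(1+b)^2)\big)^2$. □

We can now complete the converse. The ratio $\Delta(r)/r^2$ is nonincreasing, because noise can always be added to an observation. So if $d>0$, then $\inf_{r\ge1/2}\Delta(r)>0$ and (16) holds with some $\delta_0>0$. If $d=0$, it holds with $\delta_0=0$ by (15).

Let $\rho(h_1^n)$ be the final state of an $(n,M)$ protocol when the gains are $h_1,\dots,h_n$. Fix $\zeta>0$, and let $\mathcal E$ be the event

$$\prod_{k=1}^n(1-|H_k|^2)\ge e^{-n(C_{\rm CSI}+\zeta)}. \tag{21}$$

The fidelity is at most

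$$\mathsf E\big[\operatorname{tr}\Pi\rho(H_1^n)\big]\le\Pr[\mathcal E^{\rm c}]+e^{n(C_{\rm CSI}+\zeta)}\,\mathsf E\Big[\prod_{k=1}^n(1-|H_k|^2)\;\operatorname{tr}\Pi\rho(H_1^n)\Big].$$

By independence, the last expectation is the result of running the protocol with the map in (16) at every use. By Lemma 8 it is at most $(1-\delta_0)^n/M$. The law of large numbers gives $\Pr[\mathcal E^{\rm c}]\to0$. Since $\zeta$ is arbitrary,

$$C_{\rm sc}\le C_{\rm CSI}+\log(1-\delta_0).$$

This proves (5) and the upper bound in (4).

### 3.2 The Direct Part

Assume $d=0$. We show that the pilot scheme asymptotically reproduces the channel with revealed gains, and we then use reverse coherent information as in [2].

Fix $N>0$, a photon-number cutoff $n_0$, and a tap fraction $\xi\in(0,1)$. Put $\chi=\sqrt{(1-\xi)/\xi}$. Fix also a square grid whose lines have probability zero under $P$. Let $(p_j)$ be the geometric distribution of mean $N$ conditioned on $j\le n_0$, and let

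$$\psi=\sum_{j\le n_0}\sqrt{p_j}\,|j\rangle\otimes|j\rangle,\qquad f_r(y)=\mathsf E[rH\mid rH+Z=y].$$

In each use, Alice displaces the second mode of $\psi$ by $r/\sqrt\xi$ and sends it. Bob splits off the fraction $\xi$ of the received light and measures it by heterodyne detection, obtaining $Y$. He displaces the remaining mode $B$ by $-\chi f_r(Y)$ and resets it to the vacuum if it holds more than $n_0$ photons. Finally, he announces the grid square $J$ that contains $f_r(Y)/r$. This point lies in the unit disc, so $J$ takes finitely many values.

Condition on $H=h$. In the absence of the pilot, let $\omega_h(z)$ be the unnormalized state of $AB$ immediately after the heterodyne outcome $z$. Then

$$\int\omega_h(z)\,dz=\big(\mathrm{id}\otimes\mathcal L_{\sqrt{1-\xi}\,h}\big)(|\psi\rangle\langle\psi|)=:\rho_h.$$

The pilot shifts the outcome to $rh+z$ and displaces $B$ by $\chi rh$. After Bob's correction the state is thus $\omega_h(z)$ displaced by $\chi e_r(h,z)$, where

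$$e_r(h,z)=rh-f_r(rh+z).$$

Since $d=0$, there is a sequence $r\to\infty$ along which $\mathsf E[|e_r(H,Z)|^2]\to0$. The Gaussian density is everywhere positive, so along a subsequence $e_r(h,z)\to0$ for $(P\times dz)$-almost every $(h,z)$. At such points also $f_r(rh+z)/r\to h$.

Displacements are strongly continuous, $\omega_h(z)$ does not depend on $r$, and the reset leaves $\rho_h$ unchanged. By dominated convergence the state of $ABJ$ therefore converges in trace norm to

$$\mathsf E\big[\rho_H\otimes|J(H)\rangle\langle J(H)|\big], \tag{22}$$

where $J(H)$ is the square containing $H$.

The hashing inequality [13] states that copies of a finite-dimensional state shared by Alice (holding $AJ$) and Bob (holding $B$) can be distilled at any rate below $S(AJ)-S(ABJ)$, where $S$ is the von Neumann entropy. By continuity, $C_{\rm ent}$ is at least the value of this difference for (22). Refining the grid gives

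$$C_{\rm ent}\ge S(A)-\mathsf E[S(\rho_H)].$$

The entropy of $\rho_h$ equals that of the discarded mode in (2), whose mean photon number is at most $(1-(1-\xi)|h|^2)N$. A mode of mean photon number at most $x$ has entropy at most $g(x)=(x+1)\log(x+1)-x\log x$. Moreover, $S(A)\to g(N)$ as $n_0\to\infty$. Letting also $\xi\downarrow0$, we obtain

$$C_{\rm ent}\ge\mathsf E\big[g(N)-g\big((1-|H|^2)N\big)\big].$$

The integrand is nonnegative and tends to $-\log(1-|H|^2)$ as $N\to\infty$. Fatou's lemma gives $C_{\rm ent}\ge C_{\rm CSI}$, which completes the proof of Theorem 3. □

## 4 Proof of Theorem 4

By Lemma 8, $C_{\rm sc}\le\log\lambda(\mathcal N)$. It thus suffices to show that

$$\mathsf E[V(H)]\le1+\epsilon|\mathsf E[G]|^2+o(\epsilon), \tag{23}$$

uniformly over $\psi$ and $W$. Put $t=\mathsf E[|G|^2]$ and $v=t-|\mathsf E[G]|^2$, so that $0<v\le t\le1$.

The expression $1-k+\binom k2$ equals one at $k=0$ and is nonnegative at every positive integer. For $0<\eta\le1/2$, Lemma 9 therefore gives

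$$m_0\le B_0-c^{-1}B_1+c^{-2}B_2\le B_0-\eta B_1+4\eta^2.$$

Since $V=m_0+\eta V$ and $V\le1+2\eta$,

$$V(h)-1\le\eta(1-B_1)-(1-B_0)+6\eta^2. \tag{24}$$

This also holds at $h=0$.

For each $\alpha$, define a Hilbert seminorm on the output mode by

$$\|y\|_\alpha^2=Q(\alpha)\|y\|^2-\big\|W^{1/2}(\psi_\alpha\otimes y)\big\|^2.$$

It satisfies $0\le\|y\|^2_\alpha\le Q(\alpha)\|y\|^2$. Suppressing $\alpha$, write $u_j(\beta)=\|D(\beta)|j\rangle\|_\alpha^2=Q-q_j(\alpha,\beta)$. For $\epsilon\le1/2$, (24) yields

$$\mathsf E[V(H)]\le1+\epsilon\int\Psi\,d\alpha+6\epsilon^2, \tag{25}$$

where

$$\Psi(\alpha)=\mathsf E\big[|G|^2u_1(H\alpha)\big]-\epsilon^{-1}\mathsf E\big[u_0(H\alpha)\big].$$

We shall use the estimate

$$\big\||w\rangle-|0\rangle-w|1\rangle\big\|\le|w|^2. \tag{26}$$

Indeed, with $x=|w|^2$ the square of the left side is $2+x-2(1+x)e^{-x/2}\le x^2$.

Fix $\zeta>0$, and let $\kappa$ be given by Lemma 7 for $G$ with $p=\zeta$. Fix $R$ with $R^2\ge6/\kappa^2$, and assume $\epsilon R^2\le\zeta$. We treat large and small amplitudes separately.

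*Large amplitudes.* Let $|\alpha|>R$. Applying $D(\beta)$ to the vector in (26) gives

$$u_1(\beta)\le3\,\frac{u_0(\beta)+u_0(\beta+w)}{|w|^2}+3|w|^2Q. \tag{27}$$

Take the pair $(G,G')$ of Lemma 7 at scale $\ell=\min\{1,\sqrt{\zeta/\epsilon}/|\alpha|\}$. Put $\beta=\sqrt\epsilon\,G\alpha$ and $w=\sqrt\epsilon\,(G'-G)\alpha$. With probability at least $1-\zeta$,

$$6\epsilon\le\kappa^2\min\{\epsilon|\alpha|^2,\zeta\}\le|w|^2\le\zeta.$$

Use (27) on this event and $u_1\le Q$ off it. Since $\beta$ and $\beta+w$ have the same law, $\mathsf E[u_1(\beta)]\le\epsilon^{-1}\mathsf E[u_0(\beta)]+4\zeta Q$. Thus

$$\Psi(\alpha)\le4\zeta Q(\alpha),\qquad|\alpha|>R. \tag{28}$$

*Small amplitudes.* Let $|\alpha|\le R$ and $\beta=H\alpha$. Since $\|D(\beta)|1\rangle-|1\rangle\|\le\sqrt3\,|\beta|$,

$$u_1(\beta)\le u_1(0)+4\sqrt\epsilon\,RQ.$$

Separating the mean of $\beta$ from its fluctuation gives

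$$\mathsf E\Big[\big\||0\rangle+\beta|1\rangle\big\|_\alpha^2\Big]\ge\epsilon v|\alpha|^2u_1(0).$$

By (26) and Minkowski's inequality,

$$\sqrt{\mathsf E[u_0(\beta)]}\ge\sqrt{\epsilon v|\alpha|^2u_1(0)}-\epsilon R^2\sqrt Q.$$

Consequently,

$$\Psi(\alpha)\le(t-v|\alpha|^2)\,u_1(0)+(4R+2R^3)\sqrt\epsilon\,Q(\alpha),\qquad|\alpha|\le R. \tag{29}$$

It remains to integrate the first term of (29). The operator $W_1=\langle1|W|1\rangle$ on $A$ satisfies $0\le W_1\le1$, and $u_1(0)=\langle\psi_\alpha|(1-W_1)|\psi_\alpha\rangle$. Hence $u_1(0)=\langle\alpha|X|\alpha\rangle$, where $X$ is the input-mode marginal of the vector $((1-W_1)^{1/2}\otimes1)\psi$. In particular, $X\ge0$ and $\operatorname{tr}X\le1$.

The operator $\int_{|\alpha|\le R}(t-v|\alpha|^2)|\alpha\rangle\langle\alpha|\,d\alpha$ is diagonal in the number basis, with entries

$$\tau_j(R)=\int_0^{R^2}(t-vx)\,\frac{x^je^{-x}}{j!}\,dx.$$

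We have $\tau_j(R)\le t\,(t/v)^{j+1}/(j+1)!$, a bound that is independent of $R$ and tends to zero as $j\to\infty$. For each fixed $j$,

$$\lim_{R\to\infty}\tau_j(R)=t-v(j+1)\le|\mathsf E[G]|^2.$$

We may therefore choose $R$, depending only on $\zeta$ and the law of $G$, so large that every entry is at most $|\mathsf E[G]|^2+\zeta$. Then (28) and (29) give

$$\int\Psi\,d\alpha\le|\mathsf E[G]|^2+5\zeta+(4R+2R^3)\sqrt\epsilon.$$

Substituting in (25), and letting $\epsilon\downarrow0$ and then $\zeta\downarrow0$, proves (23). □

## 5 Discussion and Summary

For memoryless pure-loss fading we have characterized when unlimited energy and two-way communication can replace knowledge of the gain. They can exactly when, along some sequence of scales, the fading law looks like a collection of isolated points. The criterion is the same for key and for entanglement. It fails for every transmissivity with a density, so the averaged bound is then neither the capacity nor the strong-converse threshold.

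The model assigns one gain to each transmitted mode. A system in which a separate pilot mode experiences exactly the same gain as the signal is a different channel, and our converses do not apply to it.

We have not determined the capacities when $d>0$, nor whether they are equal. Standard dual-rail encoding gives a lower bound to compare with Theorem 4. A photon spread over two uses arrives with probability $\mathsf E[|H|^2]$ and then has visibility $\mathcal V=|\mathsf E[H]|^2/\mathsf E[|H|^2]$. Hashing and Pinsker's inequality yield at least $\mathcal V^2/2$ nats per arrival, so

$$C_{\rm ent}\ge\frac{|\mathsf E[H]|^4}{4\,\mathsf E[|H|^2]}.$$

In the setting of Theorem 4, both capacities are thus of order $\epsilon$ if, and only if, $\mathsf E[G]\ne0$. The exact coefficient remains open.

## A On Fading with Memory

This appendix proves Theorem 5. We condition on all but a sparse set of gains and compare the remaining ones with conditionally independent gains.

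Let $P$ be the marginal law, and put

$$I_\infty=I\big(H_0;\{H_k\}_{k\ne0}\big),\qquad I_L=I\big(H_0;\{H_k\}_{0<|k|<L}\big).$$

Then $I_L\uparrow I_\infty<\infty$. Writing $\mathsf D$ for relative entropy, call a law $P'$ *admissible* if $\mathsf D(P'\|P)\le16I_\infty+1$. By data processing, such a law satisfies

$$P'(\mathcal A)\le\frac{16I_\infty+1+\log2}{\log(1/P(\mathcal A))}$$

for every event $\mathcal A$. Hence $P'\{0<|h|^2<\eta_0\}\to0$ as $\eta_0\downarrow0$, uniformly over admissible laws. Also,

$$P\{dP'/d\mu>\Lambda\}\le\Lambda^{-1/2}+P\{dP/d\mu>\Lambda^{1/2}\},$$

so $P'\{dP'/d\mu>\Lambda\}\to0$ uniformly as $\Lambda\to\infty$. By Lemmas 7 and 10, inequality (16) holds for all admissible laws with a single $\delta_0>0$. Fix $L$ so large that

$$2(I_\infty-I_L)+\tfrac12\log(1-\delta_0)<0. \tag{30}$$

Given $n$, let $n'=\lfloor n/L\rfloor$ and $\mathcal T=\{L,2L,\dots,n'L\}$. Let $\mathbb P$ be the joint law of $H_1,\dots,H_{(n'+1)L-1}$. Let $P_i$ be the conditional law of $H_{iL}$ given $\{H_k\}_{0<|k-iL|<L}$; it is determined by the gains outside $\mathcal T$.

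Define a second law $\mathbb Q$ as follows. The gains outside $\mathcal T$ have the same joint law as under $\mathbb P$. Given these, the gains $H_{iL}$ are independent with laws $P_i$. The chain rule expresses $\mathsf D(\mathbb P\|\mathbb Q)$ as a sum of $n'$ conditional mutual informations, each at most $I_\infty-I_L$. Thus

$$\mathsf D(\mathbb P\|\mathbb Q)\le n'(I_\infty-I_L).$$

Fix $\zeta>0$ and consider three events under $\mathbb P$.

1. The log-likelihood ratio $\log(d\mathbb P/d\mathbb Q)$ is at most $2n'(I_\infty-I_L)+2$. Its positive part has mean at most $\mathsf D(\mathbb P\|\mathbb Q)+1$, so this event fails with probability at most $1/2$.
2. At least half of the laws $P_i$ are admissible. Since $\mathsf E[\mathsf D(P_i\|P)]=I_L$, each is inadmissible with probability at most $1/16$. This event therefore fails with probability at most $1/8$.
3. Inequality (21) holds. By the ergodic theorem, this fails with probability at most $1/8$ for large $n$.

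Their intersection $\mathcal F$ has probability at least $1/4$.

On $\mathcal F$, change the measure to $\mathbb Q$ using the first event, and insert the weight $\prod_k(1-|H_k|^2)$ using the third. Then drop these two restrictions and condition on the gains outside $\mathcal T$, which determine the second event. Lemma 8 now applies, with (16) at the admissible times and (15) at all others. It gives

$$\mathsf E_{\mathbb P}\big[1_{\mathcal F}\operatorname{tr}\Pi\rho(H_1^n)\big]\le\frac1M\,e^{2n'(I_\infty-I_L)+2}\;e^{n(C_{\rm CSI}+\zeta)}\,(1-\delta_0)^{n'/2}.$$

If the fidelity tends to one, the left side is at least $1/4-o(1)$. Letting $n\to\infty$ and $\zeta\downarrow0$, we conclude from (30) that

$$C_{\rm key}\le C_{\rm CSI}+\frac1L\Big(2(I_\infty-I_L)+\tfrac12\log(1-\delta_0)\Big)<C_{\rm CSI}.\qquad\square$$

## References

[1] S. Pirandola, R. Laurenza, C. Ottaviani, and L. Banchi, "Fundamental limits of repeaterless quantum communications," *Nature Commun.*, vol. 8, 15043, 2017.

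[2] S. Pirandola, R. García-Patrón, S. L. Braunstein, and S. Lloyd, "Direct and reverse secret-key capacities of a quantum channel," *Phys. Rev. Lett.*, vol. 102, 050503, 2009.

[3] M. M. Wilde, M. Tomamichel, and M. Berta, "Converse bounds for private communication over quantum channels," *IEEE Trans. Inf. Theory*, vol. 63, no. 3, 2017.

[4] S. Pirandola, "Limits and security of free-space quantum communications," *Phys. Rev. Research*, vol. 3, 013279, 2021.

[5] Y. Wu and S. Verdú, "MMSE dimension," *IEEE Trans. Inf. Theory*, vol. 57, no. 8, 2011.

[6] G. Catalano, M. Fanizza, F. A. Mele, G. De Palma, and V. Giovannetti, "Convex combinations of bosonic pure-loss channels," arXiv:2604.26874, 2026.

[7] S. Pirandola and G. Spedalieri, "Finite-energy two-way assisted capacities: Exact formulas for multimode loss and fading," arXiv:2610.18731, 2026.

[8] V. C. Usenko et al., "Entanglement of Gaussian states and the applicability to quantum key distribution over fading channels," *New J. Phys.*, vol. 14, 093048, 2012.

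[9] K. Horodecki, M. Horodecki, P. Horodecki, and J. Oppenheim, "General paradigm for distilling classical key from quantum states," *IEEE Trans. Inf. Theory*, vol. 55, no. 4, 2009.

[10] A. A. Farid and S. Hranilovic, "Outage capacity optimization for free-space optical links with pointing errors," *J. Lightwave Technol.*, vol. 25, no. 7, 2007.

[11] M. Christandl and A. Müller-Hermes, "Relative entropy bounds on quantum, private and repeater capacities," *Commun. Math. Phys.*, vol. 353, 2017.

[12] K. Itô, "Complex multiple Wiener integral," *Japan. J. Math.*, vol. 22, 1952.

[13] I. Devetak and A. Winter, "Distillation of secret key and entanglement from quantum states," *Proc. R. Soc. A*, vol. 461, 2005.
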